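\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}[section]
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}
\newcommand{\one}{\mathbf 1}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}

\title{Minimal root polytopes and arborescences in graph orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

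\begin{document}
\begin{abstract}
We compare the root polytopes of the orientations of a connected bipartite graph. We prove that directing all edges from one color class to the other minimizes every coefficient of the $h^*$-polynomial, and we determine all orientations of minimum volume. This settles a conjecture of K\'alm\'an and T\'othm\'er\'esz and removes its restriction to semi-balanced orientations. The case of volumes, planar graphs and semi-balanced orientations is dual to a recent theorem of Liu and Xu on arborescences. For a plane Eulerian multigraph, we deduce that an alternating orientation has the fewest parking functions of each degree among the Eulerian orientations, and that the arborescence count is minimized exactly by the orientations that are alternating in some plane embedding. We also give a nonplanar Eulerian multigraph on five vertices for which no coefficientwise minimizer exists.
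\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
The number of arborescences of an Eulerian digraph is the normalized volume of a lattice polytope. For a plane digraph, this polytope is the root polytope of the dual, whose underlying graph is bipartite. Root polytopes of bipartite graphs were studied by Postnikov~\cite{postnikov2009}, and K\'alm\'an and Postnikov~\cite{kp2017} identified their $h^*$-polynomials with the interior polynomials of hypergraphs~\cite{kalman2013}. We ask which orientations of a given bipartite graph have the smallest root polytope.

The (extended) root polytope of a connected digraph $D=(V,E)$ and its $h^*$-polynomial are
\[
 Q_D=\conv\bigl(\{0\}\cup\{\one_{\head(e)}-\one_{\tail(e)}:e\in E\}\bigr),\qquad
 h^*_D(t)=(1-t)^{|V|}\sum_{k\ge0}|kQ_D\cap\ZZ^V|\,t^k.
\]
The normalized volume of $Q_D$ is $h^*_D(1)$. We write $f\preceq g$ if $g-f$ has nonnegative coefficients. A \emph{layering} of $D$ is a function $\ell:V\to\ZZ$ that increases by one along every arc, and $D$ is \emph{semi-balanced} if it has a layering. The facets of the symmetric edge polytope of a bipartite graph correspond to its semi-balanced orientations $D$, and their $h^*$-polynomials are the $h^*_D$; see~\cite{hjm2019,ktribbon}. An orientation of a bipartite graph is \emph{standard} if all arcs have their tails in the same color class.

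\begin{conjecture}[K\'alm\'an--T\'othm\'er\'esz~\cite{ktribbon}; see also {\cite[Remark~5.2]{bandekar2025}}]\label{conj:kt}
Let $D_0$ be a standard orientation of a connected bipartite graph $G$. Then $h^*_{D_0}\preceq h^*_D$ for every semi-balanced orientation $D$ of $G$.
\end{conjecture}

K\'alm\'an and T\'othm\'er\'esz~\cite{ktdegree} proved the inequality $\deg h^*_{D_0}\le\deg h^*_D$ for all orientations $D$. Bandekar et al.~\cite[Conjecture~5.1]{bandekar2025} isolated the case of planar $G$ and $t=1$, in the dual form that an alternating orientation minimizes the number of arborescences. That case was proved by Liu and Xu~\cite[Theorem~1.1]{liuxu2026}. Their argument rests on the matrix-tree theorem for the dual graph, so it needs planarity and does not compare individual coefficients. Further bounds for arborescence counts in Eulerian orientations are due to Gilman~\cite{gilman2026}.

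\subsection{Standard orientations of bipartite graphs}
Our main theorem proves Conjecture~\ref{conj:kt}, with no restriction on the orientation $D$.

\begin{theorem}\label{thm:main}
Let $G$ be a connected bipartite multigraph with a standard orientation $D_0$. For every orientation $D$ of $G$,
\[
 h^*_{D_0}(t)\preceq h^*_D(t).
\]
\end{theorem}

The hypothesis that $G$ is bipartite cannot be omitted: a nonbipartite graph need not have any coefficientwise minimal orientation~\cite{ktdegree}. The next theorem describes all minimizers. The \emph{flow space} $Z(D)\subseteq\RR^E$ is the kernel of the incidence matrix of $D$.

\begin{theorem}\label{thm:equality}
In the setting of Theorem~\ref{thm:main}, the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $h^*_D(1)=h^*_{D_0}(1)$;
\item $h^*_D=h^*_{D_0}$;
\item $D$ has a layering $\ell$, and $|\ell(u)-\ell(v)|\le1$ whenever $u$ and $v$ are joined in $G$ by three internally disjoint paths;
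\item $Z(D)=Z(D')$ for a standard orientation $D'$ of some connected bipartite multigraph with the same edge set as $G$.
\end{enumerate}
In particular, if $G$ is $3$-connected, its two standard orientations are the only orientations of minimum volume.
\end{theorem}

\subsection{A space of minors}
Both theorems follow from an algebraic model for $h^*_{D_0}$. Let $U,W$ be the color classes of $G$. The space $Z(D_0)$ consists of the edge weightings $x$ that sum to zero at every vertex. Let $X(x)$ be the $U\times W$ matrix whose $(u,w)$ entry is the total weight of the edges joining $u$ and $w$. Let $\cM(G)$ be the span of all minors of $X(x)$, including the empty minor $1$, as functions on $Z(D_0)$. Each cycle of $G$ gives a vector $c\in Z(D_0)$ with entries alternately $1$ and $-1$. Let $\cP(G)$ be the space of polynomial functions on $Z(D_0)$ whose degree in each such direction $c$ is less than half the length of the cycle.

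\begin{theorem}\label{thm:model}
For every connected bipartite multigraph $G$, we have $\cM(G)=\cP(G)$. The Hilbert series of this graded space is $h^*_{D_0}(t)$.
\end{theorem}

The proof has two steps. For every orientation $D$, we embed $\cP(G)$ in a graded ring with Hilbert series $h^*_D$. We then show that $\cP(G)$ contains at least $h^*_{D_0}(1)$ linearly independent minors.

The space $\cP(G)$ is the inverse system of an ideal generated by powers of linear forms, as in zonotopal algebra~\cite{ap2010,holtzron2011}. The idea of bounding a power ideal by a monomial ideal is due to Postnikov and Shapiro~\cite{ps2004}, who used it for parking functions. When $G$ arises from another graph by subdividing every edge once, $\cP(G)$ is a central zonotopal space.

\subsection{Alternating orientations of plane graphs}
Let $D$ be a connected Eulerian digraph with a root $r$, and let $a(D)$ be its number of arborescences directed towards $r$. A \emph{parking function} is a map $p:V\setminus\{r\}\to\ZZ_{\ge0}$ such that every nonempty $S\subseteq V\setminus\{r\}$ contains a vertex $v$ that has more than $p(v)$ arcs to $V\setminus S$. Let
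\[
 \pi_D(t)=\sum_p t^{\sum_v p(v)}.
\]
This polynomial does not depend on $r$, and $\pi_D(1)=a(D)$; see Lemma~\ref{lem:parking}. An orientation of a plane graph is \emph{alternating} if the arc ends around each vertex are alternately incoming and outgoing.

\begin{theorem}\label{thm:planar}
Let $G$ be a connected plane Eulerian multigraph with an alternating orientation $D_0$, and let $D$ be an Eulerian orientation of $G$. Then
\[
 \pi_{D_0}(t)\preceq\pi_D(t).
\]
Moreover, $a(D)=a(D_0)$ if and only if $D$ is alternating in some plane embedding of $G$.
\end{theorem}

At $t=1$, the inequality is the theorem of Liu and Xu. Without planarity there may be no smallest enumerator at all.

\begin{proposition}\label{prop:nonplanar}
There is an Eulerian multigraph on five vertices for which no Eulerian orientation minimizes $\pi_D$ coefficientwise among the Eulerian orientations.
\end{proposition}

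Section~\ref{sec:prelim} recalls the facts that we need on triangulations and graphs. Section~\ref{sec:lower} proves a lower bound for the $h^*$-polynomial of any totally unimodular matrix. Section~\ref{sec:standard} shows that standard orientations attain it, which proves Theorems~\ref{thm:main} and~\ref{thm:model}. Section~\ref{sec:equality} proves Theorem~\ref{thm:equality}, and Section~\ref{sec:eulerian} proves Theorem~\ref{thm:planar} and Proposition~\ref{prop:nonplanar}. Section~\ref{sec:conclusion} comments on general Eulerian graphs.

\section{Preliminaries}\label{sec:prelim}
All graphs are finite and may have parallel edges; Eulerian graphs may also have loops. Cycles, paths and connectivity in a digraph refer to its underlying graph, unless they are called directed. The theorems are trivial for a graph without edges, and we exclude that case. The \emph{cut space} of a digraph is the orthogonal complement of its flow space. The Hilbert series of a graded vector space $N$ is $\Hilb N=\sum_k(\dim N_k)t^k$.

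\subsection{Circuits and triangulations}
Let $A$ be a totally unimodular matrix of rank $d\ge1$, with $d$ rows and with columns $a_e$, $e\in E$. Let $Z=\ker A$ and $Q_A=\conv(\{0\}\cup\{a_e:e\in E\})$, and let
\[
 h^*_A(t)=(1-t)^{d+1}\sum_{k\ge0}|kQ_A\cap\ZZ^d|\,t^k.
\]
If $A$ is the incidence matrix of a connected digraph $D$ with one row deleted, then $Z=Z(D)$ and $h^*_A=h^*_D$.

For $z\in\RR^E$, let $z^+$ and $z^-$ be the sets of indices of its positive and negative entries. A \emph{circuit} is a nonzero vector $c\in Z$ with minimal support, scaled so that its entries lie in $\{0,1,-1\}$; this scaling exists by total unimodularity. Let $|c|=|c^+|+|c^-|$. The circuit is \emph{balanced} if $|c^+|=|c^-|$. In a digraph, a circuit is a cycle with a direction of traversal, and $c^+$ is the set of arcs traversed forwards. A digraph is semi-balanced exactly when all its circuits are balanced. Every $z\in Z$ has a \emph{conformal decomposition}: it is a combination, with positive coefficients, of circuits $c$ satisfying $c^+\subseteq z^+$ and $c^-\subseteq z^-$.

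For a cost vector $\rho\in\RR_{>0}^E$, let $\rho(z)=\sum_e\rho_ez_e$, and call a circuit \emph{positive} if $\rho(c)>0$. We say that $\rho$ is \emph{admissible} if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\rho(c)\ne0$ for every circuit $c$;
\item every circuit with $|c^+|>|c^-|$ is positive;
\item the ratios $\rho(c)/|c^+|$ of the positive circuits are pairwise distinct.
\end{enumerate}
Every vector that is sufficiently close to the all-ones vector $\one$ and avoids a certain finite set of hyperplanes is admissible. Applying (b) to $-c$ gives
\begin{equation}\label{eq:half}
 |c^+|\ge|c|/2\qquad\text{for every positive circuit }c.
\end{equation}

Let $\RR[x]=\RR[x_e:e\in E]$, and let $x^F=\prod_{e\in F}x_e$ for $F\subseteq E$. The ring $R=\RR[Z]$ of polynomial functions on $Z$ is the quotient of $\RR[x]$ by the $d$ entries of $Ax$. The image in $R$ of an ideal $I\subseteq\RR[x]$ is denoted by $\overline I$. Let
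\[
 I_\rho=(x^{c^+}:c\text{ positive}),\qquad
 \Delta_\rho=\{F\subseteq E:c^+\not\subseteq F\text{ for all positive }c\}.
\]
Thus $I_\rho$ is the Stanley--Reisner ideal of the simplicial complex $\Delta_\rho$. The following lemma belongs to the standard theory of regular unimodular triangulations~\cite[Chapter~8]{sturmfels1996}; we include the argument.

\begin{lemma}\label{lem:triangulation}
If $\rho$ is admissible, then $\Hilb(R/\overline I_\rho)=h^*_A(t)$. The facets of $\Delta_\rho$ index bases of $\RR^d$, and their number is $h^*_A(1)$. In particular, $h^*_A$ depends only on $Z$.
\end{lemma}
\begin{proof}
A dependent set of columns contains the support of a positive circuit, so the faces of $\Delta_\rho$ are independent. Let $b\in\cone(A)$, and let $y\ge0$ minimize $\rho(y)$ subject to $Ay=b$. Then $\supp y\in\Delta_\rho$, since otherwise we could subtract a small multiple of a positive circuit from $y$.

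Now let $y\ne y'$ be any nonnegative solutions with $\supp y\in\Delta_\rho$. Each circuit $c$ in a conformal decomposition of $y-y'$ has $c^+\subseteq\supp y$. Hence $\rho(c)<0$, and $|c^+|\le|c^-|$ by (b). It follows that $\rho(y)<\rho(y')$ and $\sum_ey_e\le\sum_ey'_e$. So $b$ has exactly one nonnegative representation $y(b)$ supported on a face, and $b\in kQ_A$ if and only if $\sum_ey(b)_e\le k$. By total unimodularity, $y(b)$ is integral when $b$ is. The lattice points of $\cone(A)$ thus correspond to the monomials outside $I_\rho$, and
\[
 \Hilb(\RR[x]/I_\rho)=h^*_A(t)/(1-t)^d.
\]

Uniqueness also shows that $y\mapsto Ay/\|Ay\|$ is a homeomorphism from $|\Delta_\rho|$ onto the intersection of $\cone(A)$ with the unit sphere. Hence $\Delta_\rho$ is a ball or a sphere of dimension $d-1$. Its facets have $d$ elements, and the last display shows that there are $h^*_A(1)$ of them. By Reisner's theorem, $\RR[x]/I_\rho$ is Cohen--Macaulay, and the entries of $Ax$ form a system of parameters because all faces are independent~\cite[Sections~II.4 and~III.2]{stanley1996}. These entries are therefore a regular sequence, and factoring them out multiplies the Hilbert series by $(1-t)^d$.
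\end{proof}

\subsection{Decompositions, duality and parking functions}
Suppose that two graphs have in common exactly one edge and its two ends. Their \emph{$2$-sum} is their union with that edge deleted, and the deleted edge is called \emph{virtual}.

\begin{lemma}[Tutte~\cite{tutte1966}; see also~\cite{cunningham1980}]\label{lem:tutte}
Every loopless $2$-connected multigraph $B$ with at least three vertices is obtained by repeated $2$-sums from pieces of three kinds: simple $3$-connected graphs, cycles, and two vertices joined by at least three edges. Each virtual edge lies in exactly two pieces, and these are not both cycles. For each piece, $B$ contains a subdivision of it in which every vertex of the piece represents itself.
\end{lemma}

\begin{lemma}[Whitney; see {\cite[Section~2.6]{mohar2001}}]\label{lem:whitney}
Let $B$ and $B'$ be loopless $2$-connected multigraphs with the same edge set, and suppose that the cycles of $B$ are the minimal cuts of $B'$. Then $B$ has a plane embedding whose geometric dual is $B'$. Its faces are bounded by cycles, and these are the sets of edges at the vertices of $B'$.
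\end{lemma}

\begin{lemma}\label{lem:parking}
Let $D$ be a connected Eulerian digraph. Then $\pi_D(1)=a(D)$, and $\pi_D$ is independent of the root. If $A$ is a totally unimodular matrix of full row rank whose kernel is the cut space of $D$, then $\pi_D=h^*_A$.
\end{lemma}
The first assertion is in Postnikov and Shapiro~\cite{ps2004}, and the second is due to Perrot and Pham~\cite{perrot2016}. The third is a theorem of T\'othm\'er\'esz~\cite{tothmeresz2024}; see also~\cite[Section~1.2]{ktdegree}.

\section{A lower bound for all orientations}\label{sec:lower}
For $p\in R$ and a circuit $c$, let $\deg_cp$ be the degree in $s$ of $p(z+sc)$, where $z\in Z$ is a variable. Let
\[
 \cP(Z)=\{p\in R:\deg_cp<|c|/2\text{ for every circuit }c\}.
\]
This space is graded, being the common kernel of the operators $\partial_c^{\lceil|c|/2\rceil}$. Negating columns of $A$ changes $Z$ and its circuits by the same coordinate reflection, so it does not change $\Hilb\cP(Z)$. In the notation of the introduction, $\cP(G)=\cP(Z(D_0))$.

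\begin{theorem}\label{thm:lower}
For every totally unimodular matrix $A$ as above and every admissible $\rho$,
\[
 \cP(Z)\cap\overline I_\rho=0.
\]
Consequently, $\Hilb\cP(Z)\preceq h^*_A$.
\end{theorem}

We remove the generators of $I_\rho$ one at a time. The order comes from cycle cancelling for minimum-cost flows, where cycles are ranked by mean cost~\cite{goldberg1989}. The use of degree bounds along one-parameter directions is modeled on the window theorems of geometric invariant theory~\cite{hl2015}, although we need no result from that theory.

\subsection{Ordering the circuits}
List the positive circuits as $c_1,\ldots,c_m$, in decreasing order of $\rho(c)/|c^+|$. Let
\[
 I_j=(x^{c_1^+},\ldots,x^{c_j^+})\qquad(0\le j\le m),
\]
so that $I_0=0$ and $I_m=I_\rho$.

\begin{lemma}\label{lem:colon}
For $1\le j\le m$, the ideal $I_{j-1}:x^{c_j^+}$ is generated by monomials in the variables $x_e$ with $e\notin\supp c_j$.
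\end{lemma}
\begin{proof}
This ideal is generated by the monomials $x^{c_i^+\setminus c_j^+}$ with $i<j$. It suffices to show that it contains their divisors $x^{F_i}$, where $F_i=c_i^+\setminus\supp c_j$. Let $\lambda=\rho(c_j)/|c_j^+|>0$ and
\[
 \psi(z)=\rho(z)-\lambda\sum_e\max(z_e,0).
\]
A circuit $c$ satisfies $\psi(c)>0$ exactly when it is one of $c_1,\ldots,c_{j-1}$, and $\psi(c_j)=0$. The function $\psi$ is superadditive, so $z=c_i+c_j$ satisfies
\[
 \psi(z)\ge\psi(c_i)+\psi(c_j)>0.
\]
On the other hand, $\psi$ is additive and positively homogeneous on a conformal decomposition of $z$. Some circuit in this decomposition therefore has $\psi>0$, and so equals $c_l$ for some $l<j$. Since $z_e\le0$ for $e\in c_j^-$, we have
\[
 c_l^+\subseteq z^+\subseteq c_j^+\cup F_i.
\]
Thus $x^{c_j^+}x^{F_i}\in I_{j-1}$, as required.
\end{proof}

\subsection{Proof of the bound}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
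Let $p\in\cP(Z)\cap\overline I_j$ with $j\ge1$. We show that $p\in\overline I_{j-1}$; descending from $j=m$ then gives $p=0$. Let $c=c_j$ and $L=I_{j-1}:x^{c^+}$, and write
\[
 p=x^{c^+}q+p',\qquad q\in R,\quad p'\in\overline I_{j-1}\subseteq\overline L.
\]

Let $B\subseteq R$ be the subalgebra generated by the linear forms that vanish at $c$, and let $s$ be a linear form with $s(c)=1$. Then $R=B[s]$, and $\deg_c$ is the degree in $s$. We have $x_e\in B$ for $e\notin\supp c$, and $x_e-s\in B$ for $e\in c^+$. In particular, $x^{c^+}$ is monic in $s$ of degree $|c^+|$.

By Lemma~\ref{lem:colon}, $\overline L$ is generated by an ideal $L_0$ of $B$. Hence $R/\overline L=(B/L_0)[s]$, and in this ring
\[
 p=x^{c^+}q.
\]
The left side has degree less than $|c|/2$, which is at most $|c^+|$ by~\eqref{eq:half}. A nonzero multiple of a monic polynomial of degree $|c^+|$ has degree at least $|c^+|$, over any commutative ring. Therefore $q\in\overline L$. This gives $x^{c^+}q\in\overline I_{j-1}$, and hence $p\in\overline I_{j-1}$.

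Thus $\cP(Z)$ embeds in $R/\overline I_\rho$ as a graded space, and Lemma~\ref{lem:triangulation} gives the inequality.
\end{proof}

\section{Standard orientations}\label{sec:standard}
Let $D_0$ direct every edge of $G$ from $U$ to $W$. A \emph{hypertree}~\cite{kalman2013} is a vector $(\deg_Tu-1)_{u\in U}$, where $T$ is a spanning tree of $G$. We show that
\begin{equation}\label{eq:chain}
 h^*_{D_0}(1)\le\#\{\text{hypertrees}\}\le\dim\cM(G)\le\dim\cP(G).
\end{equation}
Theorem~\ref{thm:lower} will then force equality throughout.

\subsection{Minors and hypertrees}
\begin{lemma}\label{lem:minor-degree}
We have $\cM(G)\subseteq\cP(G)$.
\end{lemma}
\begin{proof}
Let $c$ be a circuit with $|c|=2k$. The cycle meets $k$ vertices of $U$, so $X(c)$ has at most $k$ nonzero rows. These rows sum to zero, so $X(c)$ has rank at most $k-1$. Expand a minor of $X(x)+sX(c)$ multilinearly in its rows. Every term with at least $k$ rows from $X(c)$ vanishes, so the degree in $s$ is less than $k$.
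\end{proof}

The first inequality in~\eqref{eq:chain} is due to Postnikov~\cite[Section~12]{postnikov2009}, who proved equality. We recall a short proof of the part that we need.

\begin{lemma}\label{lem:hypertrees}
The graph $G$ has at least $h^*_{D_0}(1)$ hypertrees.
\end{lemma}
\begin{proof}
Fix an admissible $\rho$ for $D_0$. By Lemma~\ref{lem:triangulation}, it suffices to show that distinct facets $T,T'$ of $\Delta_\rho$ have different degrees at some vertex of $U$. Suppose that they do not. Contract $T\cap T'$. Direct the edges of $T\setminus T'$ from $U$ to $W$, and those of $T'\setminus T$ from $W$ to $U$. None of these edges is a loop after the contraction.

Every component $K$ of $(V,T\cap T')$ contains an end of an edge of $T'\setminus T$, since $T'$ is connected and $K\ne V$. If this end lies in $W$, the edge leaves $K$. If it lies in $U$, it is also an end of an edge of $T\setminus T'$, by the equality of degrees, and that edge leaves $K$. Hence the contracted digraph has a directed cycle. Paths in $T\cap T'$ complete it to a circuit $c$ of $D_0$ with $c^+\subseteq T$ and $c^-\subseteq T'$. One of $c$ and $-c$ is positive, so one of $T$ and $T'$ is not a face. This is a contradiction.
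\end{proof}

\subsection{Independent minors}
The middle inequality in~\eqref{eq:chain} is proved by induction in a larger class. Let $\phi=(\phi_u:H_u\to H)_{u\in U}$ be a finite family of linear maps between finite-dimensional real vector spaces, and let
\[
 Y(\phi)=\Bigl\{y\in\prod_{u\in U}H_u:\sum_u\phi_uy_u=0\Bigr\}.
\]
Let $\cM(\phi)$ be the span of the functions
\[
 y\longmapsto\omega(\phi_{u_1}y_{u_1},\ldots,\phi_{u_k}y_{u_k})
\]
on $Y(\phi)$, where $k\ge0$, the $u_i$ are distinct, and $\omega$ is an alternating $k$-form on $H$. Let $\cB(\phi)$ be the set of $f\in\ZZ_{\ge0}^U$ for which $H$ has a basis obtained by choosing $f(u)$ vectors from $\phi_u(H_u)$ for each $u$. We slice this set along one coordinate, as is done for polymatroid Tutte polynomials~\cite{bkp2022}.

\begin{lemma}\label{lem:independent}
For every such family, $\dim\cM(\phi)\ge|\cB(\phi)|$.
\end{lemma}
\begin{proof}
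We use induction on $|U|$. If $U=\emptyset$, then $|\cB(\phi)|\le1$, and $\cM(\phi)$ contains the constants. Otherwise we may assume $\cB(\phi)\ne\emptyset$. Fix $u\in U$, and let $a$ and $b$ be the least and greatest values of $f(u)$ on $\cB(\phi)$.

Choose $v_1,\ldots,v_b\in H_u$ such that every $f\in\cB(\phi)$ is realized by a basis whose vectors from $\phi_u(H_u)$ are $\phi_uv_1,\ldots,\phi_uv_{f(u)}$. Such a choice exists: for each of the finitely many $f$, it is enough that a certain nonzero polynomial in $v_1,\ldots,v_b$, namely a determinant, does not vanish. In particular, $\phi_uv_1,\ldots,\phi_uv_b$ are independent. Let $L_j$ be the span of the first $j$ of them, and let $\phi^j$ be the induced family $(H_w\to H/L_j)_{w\ne u}$. Each $f\in\cB(\phi)$ with $f(u)=j$ restricts to an element of $\cB(\phi^j)$, so
\begin{equation}\label{eq:slices}
 |\cB(\phi)|\le\sum_{j=a}^b|\cB(\phi^j)|.
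\end{equation}

Let $Y_j$ be the set of $y\in Y(\phi)$ with $y_u$ in the span of $v_1,\ldots,v_j$. Forgetting $y_u$ identifies $Y_j$ with $Y(\phi^j)$. Let $\cM_j$ be the space of restrictions to $Y_j$ of the functions in $\cM(\phi)$. Forms on $H/L_a$ pull back to $H$, so $\cM(\phi^a)\subseteq\cM_a$.

Now let $a<j\le b$. Choose a linear form $\xi$ on $H$ that vanishes on $L_{j-1}$ and has $\xi(\phi_uv_j)=1$. The linear function $\mu(y)=\xi(\phi_uy_u)$ on $Y_j$ vanishes on $Y_{j-1}$. It is not identically zero. Indeed, the definition of $a$ gives
\[
 H=L_a+\sum_{w\ne u}\phi_w(H_w),
\]
and writing $\phi_uv_j$ in this form produces a point $y\in Y_j$ with $\phi_uy_u\in\phi_uv_j+L_a$ and $\mu(y)=1$.

Let $\omega$ be a $k$-form pulled back from $H/L_j$, and let $u_1,\ldots,u_k\ne u$. For $y\in Y_j$ we have $\phi_uy_u\in L_j$, so $\omega$ vanishes whenever this vector is one of its arguments. Therefore
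\[
 (\xi\wedge\omega)(\phi_uy_u,\phi_{u_1}y_{u_1},\ldots,\phi_{u_k}y_{u_k})
 =\mu(y)\,\omega(\phi_{u_1}y_{u_1},\ldots,\phi_{u_k}y_{u_k}).
\]
Thus $\mu\,\cM(\phi^j)$ is contained in $\cM_j$, and it lies in the kernel of the surjection $\cM_j\to\cM_{j-1}$. Multiplication by $\mu$ is injective on polynomial functions, so
\[
 \dim\cM_j\ge\dim\cM_{j-1}+\dim\cM(\phi^j).
\]
Summing gives $\dim\cM(\phi)\ge\dim\cM_b\ge\sum_{j=a}^b\dim\cM(\phi^j)$. The induction hypothesis and~\eqref{eq:slices} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:model}]
Let $H\subseteq\RR^W$ be the space of vectors with sum zero. For $u\in U$, let $H_u$ be the space of weightings of the edges at $u$ with sum zero, and let $\phi_u$ send such a weighting to the corresponding row of $X$. Then $Y(\phi)=Z(D_0)$. Every alternating form on $H$ is a combination of determinants of coordinates, so $\cM(\phi)=\cM(G)$.

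Let $T$ be a spanning tree. For each $u\in U$, fix a neighbor $w_u$ in $T$ and take the vectors $\one_w-\one_{w_u}\in\phi_u(H_u)$, where $w$ runs over the other neighbors of $u$ in $T$. There are $\sum_u(\deg_Tu-1)=|W|-1$ vectors in total, and they span $H$ because $T$ is connected. Hence every hypertree belongs to $\cB(\phi)$.

Lemmas~\ref{lem:minor-degree}, \ref{lem:hypertrees} and~\ref{lem:independent} now give~\eqref{eq:chain}. Theorem~\ref{thm:lower} gives $\Hilb\cP(G)\preceq h^*_{D_0}$, so all the inequalities in~\eqref{eq:chain} are equalities. Thus $\cM(G)=\cP(G)$ and $\Hilb\cP(G)=h^*_{D_0}$, which is Theorem~\ref{thm:model}. For any orientation $D$ of $G$, a second application of Theorem~\ref{thm:lower} gives
\begin{equation}\label{eq:main}
 h^*_{D_0}=\Hilb\cP(Z(D_0))=\Hilb\cP(Z(D))\preceq h^*_D.\qedhere
\end{equation}
\end{proof}

\section{The minimizing orientations}\label{sec:equality}
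We first restrict the equality in~\eqref{eq:main} to cycles and theta subgraphs, which yields condition~(iii) of Theorem~\ref{thm:equality}. We then rearrange the digraph along its $2$-separations to obtain a standard orientation.

\subsection{Cycles and theta subgraphs}
\begin{lemma}\label{lem:theta}
Let $K$ be a semi-balanced digraph formed by three internally disjoint paths from $u$ to $v$, of lengths $n_1,n_2,n_3$. If $\ell$ is a layering and $k=\ell(v)-\ell(u)$, then
\[
 4h^*_K(1)=n_1n_2+n_1n_3+n_2n_3+k^2.
\]
\end{lemma}
\begin{proof}
Let $A_i$ and $B_i$ be the sets of forward and backward arcs on the $i$th path, so that $|A_i|=(n_i+k)/2$ and $|B_i|=(n_i-k)/2$. Fix an admissible $\rho$, and number the paths in decreasing order of $\rho(\one_{A_i}-\one_{B_i})$. The positive parts of the positive circuits are then $A_1\cup B_2$, $A_1\cup B_3$ and $A_2\cup B_3$. A facet of $\Delta_\rho$ is the complement of two arcs that lie on different paths and together meet all three sets. By Lemma~\ref{lem:triangulation},
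\[
 h^*_K(1)=|A_1||A_2|+|A_1||B_3|+|B_2||B_3|.
\]
Substituting the sizes gives the formula.
\end{proof}

\begin{lemma}\label{lem:necessary}
If $h^*_D=h^*_{D_0}$, then $D$ satisfies condition~\textup{(iii)}.
\end{lemma}
\begin{proof}
Let $Z=Z(D)$. By~\eqref{eq:main}, Theorem~\ref{thm:lower} and Lemma~\ref{lem:triangulation}, we have $R=\cP(Z)\oplus\overline I_\rho$ for every admissible $\rho$.

Let $K$ be a connected subdigraph with arc set $F$. For small $\varepsilon>0$, choose an admissible $\rho$ within distance much less than $\varepsilon$ of $\one+\varepsilon\one_{E\setminus F}$. Then
\begin{equation}\label{eq:confined}
 \text{a balanced positive circuit $c$ with $c^+\subseteq F$ also has $c^-\subseteq F$.}
\end{equation}
Restriction to the subspace $Z(K)\subseteq Z$ maps $\cP(Z)$ into $\cP(Z(K))$, and it annihilates $x_e$ for $e\notin F$. Hence
\begin{equation}\label{eq:restricted}
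 \RR[Z(K)]=\cP(Z(K))+J,
\end{equation}
where $J$ is generated by the monomials $x^{c^+}$ with $c$ a positive circuit of $D$ and $c^+\subseteq F$.

Suppose that $D$ has an unbalanced cycle. Take a shortest one as $K$, and let its length be $2k$. Then $Z(K)$ is a line, and $\cP(Z(K))$ consists of the polynomials of degree less than $k$. Let $c$ be a positive circuit with $c^+\subseteq F$. It is unbalanced, since otherwise~\eqref{eq:confined} would make it the cycle $K$. Therefore $|c^+|>|c|/2\ge k$. Neither summand in~\eqref{eq:restricted} has a nonzero component in degree $k$, a contradiction. So $D$ has a layering $\ell$.

Now let $K$ consist of three internally disjoint paths from $u$ to $v$. All circuits are balanced, so~\eqref{eq:confined} shows that $J$ is the ideal $\overline I_{\rho|_F}$ of $K$. By~\eqref{eq:restricted} and Lemma~\ref{lem:triangulation}, $h^*_K(1)\le\dim\cP(Z(K))$. By Theorem~\ref{thm:model}, this dimension is the volume for a standard orientation of the same three paths. That orientation has a layering with values in $\{0,1\}$, so Lemma~\ref{lem:theta} gives $|\ell(u)-\ell(v)|\le1$.
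\end{proof}

\subsection{Reduction to two levels}
\begin{lemma}\label{lem:folding}
Condition~\textup{(iii)} implies condition~\textup{(iv)}.
\end{lemma}
\begin{proof}
Let $K$ be a connected digraph with an integer $\sigma(e)$ on each arc. A \emph{model} of $(K,\sigma)$ is a connected digraph $K'$ with the same arc set and flow space, together with a function $\ell':V(K')\to\{0,1\}$ that increases by $\sigma(e)$ along each arc $e$. Reversing all arcs of $K'$ and replacing $\ell'$ by $1-\ell'$ gives another model. Condition~(iv) asks for a model of $D$ with $\sigma=1$.

The flow space of $D$ is the direct sum of those of its blocks. Models of the blocks can be joined by identifying one vertex of level $0$ from each. A block with two vertices is its own model, so consider a block $B$ with at least three vertices. Decompose it by Lemma~\ref{lem:tutte}, and give each virtual edge a direction. For every arc $e$ of a piece, let $\sigma(e)=\ell(\head e)-\ell(\tail e)$.

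In a piece that is not a cycle, any two vertices are joined by three internally disjoint paths. The same vertices are then so joined in $B$. By~(iii), $\ell$ takes at most two consecutive values on the piece, which is therefore its own model after a shift of $\ell$. Every virtual arc lies in such a piece, so $|\sigma(e)|\le1$ for all arcs of all pieces.

Next, traverse a piece that is a cycle. The increments of $\ell$ lie in $\{0,1,-1\}$ and sum to zero. Permute the arcs around the cycle, keeping the direction of each relative to the traversal, so that the nonzero increments alternate in sign. The flow space is unchanged, and the partial sums of the increments take at most two consecutive values. This gives a model.

It remains to pass from models $K_1',K_2'$ of $K_1,K_2$ to a model of their $2$-sum along an arc $f$. The flows of the $2$-sum are the pairs $(x_1,x_2)\in Z(K_1)\times Z(K_2)$ with $x_1(f)+x_2(f)=0$, with the coordinate $f$ omitted. So this flow space is determined by $Z(K_1)$ and $Z(K_2)$. The arc $f$ is neither a loop nor a bridge of $K_i$, and hence neither a loop nor a bridge of $K_i'$. If $\sigma(f)=\pm1$, the two models have the same levels at the tail of $f$ and at its head. If $\sigma(f)=0$, we achieve this by reversing $K_2'$ when necessary. The $2$-sum of $K_1'$ and $K_2'$ along $f$ is then the required model.
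\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Conditions (i) and (ii) are equivalent by Theorem~\ref{thm:main}. Lemmas~\ref{lem:necessary} and~\ref{lem:folding} give (ii)$\Rightarrow$(iii)$\Rightarrow$(iv). If (iv) holds, then Lemma~\ref{lem:triangulation} and Theorem~\ref{thm:model}, applied to $D'$, give
\[
 h^*_D=h^*_{D'}=\Hilb\cP(Z(D'))=\Hilb\cP(Z(D)).
\]
This equals $h^*_{D_0}$ by~\eqref{eq:main}, proving (ii). If $G$ is $3$-connected, then (iii) and Menger's theorem show that $\ell$ takes only two values, so $D$ is standard.
\end{proof}

\section{Eulerian orientations}\label{sec:eulerian}

\subsection{Plane graphs}
\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Every cut of $G$ has even size, so the dual $G^*$ is connected and bipartite. Let $D^*$ be the orientation of $G^*$ in which each dual edge crosses the corresponding arc of $D$ from left to right. Then $Z(D^*)$ is the cut space of $D$, and Lemma~\ref{lem:parking} gives $\pi_D=h^*_{D^*}$. Each face of $D_0$ is bounded by a directed closed walk, so each vertex of $D_0^*$ is a source or a sink. Hence $D_0^*$ is standard, and Theorem~\ref{thm:main} gives $\pi_{D_0}\preceq\pi_D$.

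If $D$ is alternating in some plane embedding, the inequality for that embedding gives $a(D)\le a(D_0)$, so equality holds.

Conversely, suppose that $a(D)=a(D_0)$. By Theorem~\ref{thm:equality}, the cut space of $D$ is the flow space of a standard digraph $D'$. Equivalently, $Z(D)$ is the cut space of $D'$. The two cycle matroids are dual, so the blocks of $D$ and $D'$ have the same edge sets, and the relation between the spaces holds block by block.

The graph $G$ has no bridge. Let $B$ be a block of $D$ that is not a loop, and let $B'$ be the corresponding block of $D'$. Embed $B$ as in Lemma~\ref{lem:whitney}. Every vertex of $B'$ is a source or a sink, so the indicator vector of its set of edges lies in the cut space of $B'$, which is $Z(B)$. Every face of $B$ is therefore bounded by a directed cycle. Consecutive arcs at a vertex bound a common face, so this embedding of $B$ is alternating. A loop is alternating in any embedding.

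Finally, assemble $D$ by attaching its blocks one at a time, each at a single vertex $v$. Insert the new block into a corner at $v$ of the part already drawn. By choosing which of its faces at $v$ is the outer face, we can make its list of arc ends at $v$ begin with an incoming or an outgoing end, as we wish. This list alternates and has even length, so one of the two choices keeps the order at $v$ alternating.
\end{proof}

\subsection{A nonplanar example}
We construct two Eulerian orientations that both minimize $a(D)$ and have different enumerators. The minimization uses the forest expansion of Liu and Xu~\cite[Lemma~3.1]{liuxu2026}. For an Eulerian digraph $D$ on $n$ vertices, it states that $2^{n-1}a(D)$ is the sum, over the spanning forests $F$ with an odd number of components, of the principal cofactor of the skew adjacency matrix of $D/F$ at the root component.

\begin{proof}[Proof of Proposition~\ref{prop:nonplanar}]
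Let $G$ have vertices $1,\ldots,5$ and $w_{ij}=2m_{ij}+1$ edges between $i$ and $j$, where
\[
 m_{15}=2,\qquad m_{13}=m_{14}=m_{25}=m_{35}=1,\qquad
 m_{12}=m_{23}=m_{24}=m_{34}=m_{45}=0.
\]
For a cyclic order $C=(v_0,\ldots,v_4)$, let $T_C$ be the tournament with arcs $v_i\to v_{i+1}$ and $v_i\to v_{i+2}$. Every regular tournament on five vertices has this form. We also regard $C$ as the set of pairs $v_iv_{i+1}$. Let $D_C$ be the Eulerian orientation of $G$ consisting of $T_C$ and $m_{ij}$ pairs of opposite arcs between $i$ and $j$, for all $i<j$. We compare
\[
 C_1=(1,2,3,4,5)\qquad\text{and}\qquad C_2=(1,2,4,5,3).
\]

We first show that $D_{C_1}$ and $D_{C_2}$ minimize $a$. The skew adjacency matrix $(s_{ij})$ of an Eulerian orientation $D$ has odd off-diagonal entries and zero row sums. The forest expansion reads
\[
 16a(D)=N+\sum_{i<j}N_{ij}s_{ij}^2+\Sigma(D)+\delta(D),\qquad
 \Sigma(D)=\sum_{v\mid ij\mid kl}w_{ij}w_{kl}(s_{vi}+s_{vj})^2.
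\]
Here $N$ and $N_{ij}\ge3$ count the spanning trees of $G$ and of $G-\{i,j\}$, the last sum is over the partitions of the vertices into a singleton and two pairs, and $\delta(D)$ is a principal cofactor of $(s_{ij})$. This cofactor is the square of an odd Pfaffian, so $\delta(D)\ge1$. Direct evaluation gives $\delta(D_C)=1$. Let
\[
 \Gamma(D)=\sum_{i<j}N_{ij}(s_{ij}^2-1)+\Sigma(D).
\]
It suffices to prove that $\Gamma(D)\ge52$, with equality for $D_{C_1}$ and $D_{C_2}$.

For fixed $v$, the zero row sum shows that the three squares $(s_{vi}+s_{vj})^2$ occurring in $\Sigma(D)$ add up to $\sum_is_{vi}^2$. If some $|s_{ij}|\ge3$, it follows that $\Sigma(D)\ge2\sum_{i<j}s_{ij}^2\ge36$, and $\Gamma(D)\ge24+36>52$. Otherwise $D=D_C$ for some $C$, up to permuting parallel edges. In that case $s_{vi}+s_{vj}$ is $\pm2$ if both $ij$ and $kl$ belong to $C$, and is zero otherwise. Hence
\[
 \Gamma(D_C)=4\sum_{\{e,f\}}w_ew_f=20+16\sum_{e\in C}m_e+16\sum_{\{e,f\}}m_em_f,
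\]
where $\{e,f\}$ runs over the five pairs of disjoint edges of $C$. If $\sum_{e\in C}m_e\le1$, then $C$ contains a Hamiltonian path of edges with $m_e=0$. Such a path has ends $1$ and $5$, which contradicts $m_{15}=2$. So $\Gamma(D_C)\ge52$, and substitution gives equality for $C_1$ and $C_2$.

Next we compare the enumerators. Suppose that an Eulerian digraph $D$ has two opposite arcs between $u$ and $v$. Let $D'$ be obtained by deleting them, assume that $D'$ is connected, and let $D''$ be obtained by identifying $u$ and $v$. Taking $u$ as the root and separating the cases $p(v)\ge1$ and $p(v)=0$ gives
\[
 \pi_D=t\,\pi_{D'}+\pi_{D''}.
\]
Apply this in a fixed order to the six added pairs of $D_C$, discarding loops. We obtain
\[
 \pi_{D_C}=\sum_\Pi\kappa_\Pi(t)\,\pi_{T_C/\Pi},
\]
where $\Pi$ runs over vertex partitions and $\kappa_\Pi$ does not depend on $C$.

Up to isomorphism, $T_C/\Pi$ is independent of $C$ unless $\Pi$ has part sizes $(2,2,1)$ or $(2,1,1,1)$. For sizes $(2,2,1)$ with pairs $e,f$, the coefficient vanishes unless $m_em_f>0$. Neither $C_1$ nor $C_2$ contains two such disjoint edges, so both quotients are the same symmetric digraph. For sizes $(2,1,1,1)$ with pair $e$, we have
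\[
 \kappa_\Pi=\sum_{i=6-m_e}^{5}t^i,\qquad
 \pi_{T_C/\Pi}=
 \begin{cases}(1+t)^3,&e\in C,\\(1+t)^3-t^3,&e\notin C.\end{cases}
\]
To see the second formula, take $e$ as the root. The other three vertices have outdegree two, and they span a transitive triangle if $e\in C$ and a directed triangle otherwise. Every $p\in\{0,1\}^3$ is a parking function, except for $(1,1,1)$ in the directed case.

The edges with $m_e>0$ are $15$ in $C_1$, and $13$ and $35$ in $C_2$. Therefore
\[
 \pi_{D_{C_1}}-\pi_{D_{C_2}}=t^3\bigl((t^4+t^5)-2t^5\bigr)=t^7-t^8\ne0.
\]
A coefficientwise minimal enumerator would be bounded above by both polynomials and would have at least the same value at $t=1$. It would then equal both, which is impossible.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
Theorem~\ref{thm:lower} applies to all regular matroids. By Lemma~\ref{lem:parking}, it gives, for every connected Eulerian graph $G$, a lower bound for $\pi_D$ that is the same for all Eulerian orientations $D$. The bound is the Hilbert series of
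\[
 \RR[y_v:v\ne r]\Big/\Bigl(\bigl(\textstyle\sum_{v\in S}y_v\bigr)^{|\delta(S)|/2}:
 r\notin S,\ \delta(S)\text{ a minimal cut}\Bigr),
\]
where $\delta(S)$ is the set of edges between $S$ and its complement. The proof of Theorem~\ref{thm:planar} shows that it is attained when $G$ is planar. When all edge multiplicities are even, the theorem of Postnikov and Shapiro~\cite{ps2004} on graphical power ideals shows that it is attained by the symmetric orientation, which Bandekar et al.~\cite{bandekar2025} found to minimize $a(D)$.

By Proposition~\ref{prop:nonplanar}, the bound is not always attained, and the analogue of Conjecture~\ref{conj:kt} asserting a coefficientwise smallest facet fails for bipartite cographic matroids. We do not know which nonplanar Eulerian digraphs attain the bound. Condition~(iii) of Theorem~\ref{thm:equality} suggests a candidate criterion: for every partition of the vertices into three connected parts, the numbers of arcs in the two directions between any two parts differ by at most one.

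\end{document}
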